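# Exact Current through a Mesoscopic Junction with a Mechanical Degree of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the stationary current through a wide-band junction whose scattering phases depend linearly on the displacement of a damped oscillator. The result holds to all orders in the coupling and at any transparency, bias and temperature. It includes the damping and heating of the oscillator by the electrons, and has the form of a convergent Fredholm determinant built from the mechanical susceptibility. From it we obtain the inelastic line shape, with an error bound uniform through the threshold, and the large-bias law at any coupling. For an opaque square barrier with one movable edge we also give $d^2I/dV^2$ to all orders in the displacement.

## I. Introduction

When one electrode of a tunnel junction is light enough to recoil, its vibration leaves a signature in the current. Schwabe, Cleland, Cross and Roukes [1] calculated this signature for a square barrier with one movable edge. They found sharp features in $d^2I/dV^2$ where the bias equals the mechanical frequency. Their calculation is of second order in the coupling, assumes an opaque barrier and an oscillator in equilibrium, and introduces the damping by hand.

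These restrictions have since been lifted, but not all at once. Master equations describe heating and damping by a junction of low transparency [2–4]. The lowest order expansion in the coupling allows any transparency [5–7] and has been extended by partial summation [8]. Scattering theory gives the back-action on a weakly coupled or slow oscillator [9,10]. Strong coupling has been treated for weak tunneling [11] and numerically [12].

The closest exact result is that of Dóra and Halbritter [13], who bosonized a broad level coupled to a vibration and found its zero-bias conductance. Vinkler, Schiller and Andrei [14] extended this solution to quenches and drives of the unbiased junction. Both works reduce the two leads to a single channel, which is not possible at finite bias [15]. To our knowledge the nonlinear current of this model has not been obtained exactly. We obtain it here, for any number of channels and any coupling matrix.

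Our starting point is that, in the basis which diagonalizes the coupling, the junction is a Mach-Zehnder interferometer whose interactions are confined to its arms. Kovrizhin and Chalker [16] solved such an interferometer with Coulomb interactions by first solving the linear equations for the densities and then averaging over the incoming fermions. Ngo Dinh, Bagrets and Mirlin [17] developed this solution further using non-equilibrium bosonization [18]. We take the general strategy from these works. What we add is the solution of the mechanical problem, with an explicit kernel, and controlled estimates of its consequences.

## II. Outline of the calculation

We set $\hbar=e=k_B=1$ and describe the electrons by the $N$ scattering channels of the undisplaced junction. Each channel is unfolded into a chiral field, with a coordinate $s$ measured in units of time. The Hamiltonian is

$$H=\int ds\,:\!\psi^\dagger(s)\left[-i\partial_s+x\,u(s)M\right]\psi(s)\!:+\,H_c .\tag{1}$$

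Here $x$ is the displacement, $M\neq0$ is a Hermitian $N\times N$ matrix, and $u$ is a smooth form factor of unit area whose width is sent to zero. The term $H_c$ describes a cantilever of mass $m_c$ coupled to an Ohmic bath with friction coefficient $\eta_m\ge0$. Normal ordering refers to the state $|0\rangle$ in which all channels are filled up to zero energy.

A fixed unitary matrix $S_0$ converts the fields leaving the coupling region into outgoing lead states. At frozen $x$ the scattering matrix is therefore

$$S(x)=S_0\,e^{-iMx}.\tag{2}$$

Three familiar junctions lead to (1):

* The linearized barrier of Ref. [1], of height $V_0$, has $M_{jk}=-V_0\phi_j^*\phi_k$. Here $\phi_j$ is the flux-normalized scattering state at the movable edge.
* A junction with tunneling amplitude $t_0+t_1x$ [2–4] has $M=t_1\tau_x$ and $S_0=e^{-it_0\tau_x}$, where $\tau_x$ is a Pauli matrix.
* A broad level whose energy depends on $x$ [13,14] has $M$ of rank one.

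Equation (2) matches any energy-independent scattering matrix to first order in $x$. At higher orders it states that the scattering phases are linear in $x$. This is the usual bosonization form of the coupling, and it holds literally when $x$ changes the length of a ballistic path. The results in the main text are exact for this model. The square barrier departs from (2) at second order in $x$, and its higher orders are treated in Appendix B.

We use the following notation:

* $k_c=m_c\omega_c^2$ is the spring constant, and $x_0^2=1/2m_c\omega_c$;
* $j$ labels lead channels, and $a,b$ label eigenvectors of $M$, with eigenvalues $M_a,M_b$;
* $\psi(t)=(2\pi)^{-1/2}\int d\epsilon\,c(\epsilon)e^{-i\epsilon t}$ is the free incoming field;
* $n_j(\epsilon)$ is the incoming occupation, and $\Delta$ is the diagonal matrix with entries $n_j(\epsilon)-\theta(-\epsilon)$.

We first express $x$ and the outgoing fields through the incoming ones. We then average over the incoming state.

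## III. Motion of the cantilever

### A. Equation of motion

The density $\rho(s)=\,:\!\psi^\dagger M\psi\!:$ has the standard commutator $[\rho(s),\rho(s')]=-(i/2\pi)\,\mathrm{Tr}M^2\,\delta'(s-s')$. Its Heisenberg equation therefore closes:

$$(\partial_t+\partial_s)\rho=-\frac{\mathrm{Tr}M^2}{2\pi}\,u'(s)\,x(t).$$

With $J(t)=\,:\!\psi^\dagger(t)M\psi(t)\!:$ the solution is

$$\rho(s,t)=J(t-s)-\frac{\mathrm{Tr}M^2}{2\pi}\left[u(s)x(t)-\int_{-\infty}^s ds'\,u(s')\,\dot x(t-s+s')\right].\tag{3}$$

The force on the cantilever is $-\int u\rho\,ds$. Its part proportional to $x$ shifts the spring constant, and we include this shift in the definition of $k_c>0$. The double integral of $u(s)u(s')$ over $s'<s$ equals $1/2$. For narrow $u$ we thus obtain the operator equation

$$m_c\ddot x+\eta\dot x+k_cx=F_m(t)-J(t),\qquad \eta=\eta_m+\eta_e,\qquad \eta_e=\frac{\mathrm{Tr}M^2}{4\pi},\tag{4}$$

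where $F_m$ is the Gaussian force of the mechanical bath. The friction $\eta_e$ is the one known from scattering theory [9,10]. In this model it has no corrections.

Since $\eta>0$ the transients decay, leaving

$$x(t)=\xi(t)-\int dt'\,\chi(t-t')J(t'),\qquad \chi(\omega)=\int_0^\infty\! dt\,\chi(t)e^{i\omega t}=\frac1{k_c-m_c\omega^2-i\eta\omega}.\tag{5}$$

Here $\xi$ is the response to $F_m$ and is independent of the incoming electrons. The ground state variance of $x$ is

$$\sigma^2=\frac1\pi\int_0^\infty d\omega\,\mathrm{Im}\chi=\frac\eta\pi\int_0^\infty d\omega\,\omega|\chi|^2 .$$

Although (5) is linear, $x$ is not Gaussian at finite bias, because $J$ carries shot noise.

### B. The scattered electrons

Along a trajectory the field obeys $d\psi/ds=-iu(s)\,x(t+s)M\psi$, whose solution is an ordered exponential. For $t>t'$ the commutator $[x(t),x(t')]=-i\chi(t-t')$ is a number, and it vanishes as $t\to t'$. The ordering thus has no effect when $u$ is narrow, and

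$$\psi^{\rm out}(t)=S_0\,e^{-iMx(t)}\psi(t).$$

By the argument leading to (3), the outgoing density in eigenchannel $a$ differs from the incoming one by $M_a\dot x/2\pi$, which averages to zero. The net current into lead channel $j$ is therefore

$$I_j=\sum_{a,b}\langle a|S_0^\dagger|j\rangle\langle j|S_0|b\rangle\,C_{ab}-\int\frac{d\epsilon}{2\pi}\,\Delta_{jj}.\tag{6}$$

The diagonal terms are $C_{aa}=\int d\epsilon\,\langle a|\Delta|a\rangle/2\pi$. For $a\ne b$,

$$C_{ab}=\langle\psi_a^\dagger\,e^{i\lambda x}\,\psi_b\rangle,\qquad\lambda=M_a-M_b,$$

with all operators taken at $t=0$.

To evaluate $C_{ab}$ we split $x$ into parts which raise and lower the energy. Let

$$h(t)=\int_0^\infty\frac{d\omega}{2\pi}\,\chi(\omega)e^{i\omega t},\qquad B=\int dt\,h(t)J(t).$$

Then $h(t)+h(t)^*=\chi(-t)$, so that $x=\xi-B-B^\dagger$ and $h(0)=i\sigma^2/2$. Moreover,

$$B|0\rangle=0,\qquad[B,B^\dagger]=\frac{\eta_e}{\eta}\,\sigma^2,\qquad[B,\psi_b]=-M_b\,h(0)\,\psi_b .$$

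Writing $e^{-i\lambda(B+B^\dagger)}$ as a multiple of $e^{-i\lambda B^\dagger}e^{-i\lambda B}$ produces the factor $e^{-\lambda^2\eta_e\sigma^2/2\eta}$. Moving the two exponentials outside the fermions produces

$$e^{i\lambda M_ah(0)^*}\,e^{i\lambda M_bh(0)}=e^{\lambda^2\sigma^2/2}.$$

The product of these factors cancels the zero-point part of $\langle e^{i\lambda\xi}\rangle$ exactly. We are left with

$$C_{ab}=D_\lambda\left\langle e^{-i\lambda B^\dagger}\psi_a^\dagger\psi_b\,e^{-i\lambda B}\right\rangle,\qquad D_\lambda=\exp\left[-\frac{\lambda^2\eta_m}{\pi}\int_0^\infty d\omega\,\omega|\chi|^2n_B(\omega)\right],\tag{7}$$

where $n_B$ is the Bose function of the mechanical bath. The remaining average involves only free electrons.

## IV. The current

### A. Derivation of the general expression

The operator $B$ is the second quantization of $Mv$, where $v$ acts on functions of energy as

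$$(vf)(\epsilon)=\int_0^\infty\frac{d\omega}{2\pi}\,\chi(\omega)f(\epsilon+\omega).$$

Define $U_\downarrow=e^{-i\lambda Mv}$ and $U_\uparrow=e^{-i\lambda Mv^\dagger}$, and let $\Pi_\pm$ project onto positive and negative energies. Because $v$ only lowers the energy,

$$\Pi_+U_\downarrow^{\pm1}\Pi_-=0,\qquad\Pi_-U_\uparrow^{\pm1}\Pi_+=0.\tag{8}$$

Let $e_a$ be the function which equals $(2\pi)^{-1/2}$ in channel $a$ and vanishes in the other eigenchannels. Up to a constant, $e^{-i\lambda B^\dagger}(1+z\psi_a^\dagger\psi_b)e^{-i\lambda B}$ is the second quantization of

$$U_z=U_\uparrow\left(1+z|e_a\rangle\langle e_b|\right)U_\downarrow .$$

The constant is fixed by the fact that this operator has mean 1 in $|0\rangle$.

For independent fermions with occupation matrix $n$, the second quantization of a matrix $U$ has mean $\det[1+n(U-1)]$ [19]. We apply this formula in a periodic box, sharing the $\omega=0$ term equally between $B$ and $B^\dagger$. We also suppose for the moment that $\Delta$ vanishes outside a bounded range of energies. Only finitely many levels then enter, since $B$ moves particles and holes toward zero energy. With $n=\Pi_-+\Delta$ we find

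$$\left\langle e^{-i\lambda B^\dagger}(1+z\psi_a^\dagger\psi_b)e^{-i\lambda B}\right\rangle=\frac{\det[1+n(U_z-1)]}{\det[1+\Pi_-(U_z-1)]}=\det(1+\Delta Q_z),\tag{9}$$

where $Q_z=(U_z-1)[1+\Pi_-(U_z-1)]^{-1}$.

The inverse can be taken explicitly. We have

$$1+\Pi_-(U_0-1)=\left(\Pi_+U_\downarrow^{-1}+\Pi_-U_\uparrow\right)U_\downarrow .$$

By (8) the bracket is block diagonal, with inverse $\Pi_+U_\downarrow+\Pi_-U_\uparrow^{-1}$. Hence

$$Q\equiv Q_0=\left(U_\uparrow-U_\downarrow^{-1}\right)\left(\Pi_+U_\downarrow+\Pi_-U_\uparrow^{-1}\right).\tag{10}$$

In the same way $1+(U_0-1)\Pi_-=U_\uparrow(U_\uparrow^{-1}\Pi_++U_\downarrow\Pi_-)$. The derivative of $Q_z$ at $z=0$ is

$$[1+(U_0-1)\Pi_-]^{-1}\,\partial_zU_z\,[1+\Pi_-(U_0-1)]^{-1}=|l_a\rangle\langle r_b|,$$

with

$$|l_a\rangle=\left(U_\uparrow\Pi_++U_\downarrow^{-1}\Pi_-\right)|e_a\rangle,\qquad\langle r_b|=\langle e_b|\left(\Pi_+U_\downarrow+\Pi_-U_\uparrow^{-1}\right).\tag{11}$$

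We can now pass to the continuum. The kernel of $e^{-i\kappa v}$ is $\delta(\epsilon'-\epsilon)+f_\kappa(\epsilon'-\epsilon)$, where $f_\kappa(\omega)=0$ for $\omega<0$ and

$$f_\kappa(\omega)=\sum_{n\ge1}\frac1{n!}\left(\frac{-i\kappa}{2\pi}\right)^n\chi^{\star n}(\omega)\qquad(\omega>0).\tag{12}$$

The star denotes convolution over $[0,\omega]$. Since $\chi$ is bounded and integrable, so is $f_\kappa$. The delta functions cancel in (10), and $Q$, $l_a$ and $r_b$ are bounded and continuous away from zero energy.

The finite determinants therefore tend to Fredholm determinants. By Hadamard's inequality the $n$th term of each Fredholm series is at most $c^nn^{n/2}/n!$, with $c$ proportional to $\int\|\Delta\|\,d\epsilon$. The series thus converge at any coupling. They also extend to any integrable $\Delta$, which covers Fermi functions with arbitrary chemical potentials and temperatures.

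A determinant is linear in a perturbation of rank one. Differentiating (9) at $z=0$ therefore gives

$$\boxed{\;C_{ab}=D_\lambda\Big\{\det\big[1+\Delta\,(Q+|l_a\rangle\langle r_b|)\big]-\det\big[1+\Delta Q\big]\Big\}\;}\tag{13}$$

Equations (6) and (13) are the exact current. Omitting the two fermion operators from the derivation gives the full distribution of the cantilever position: for any real $y$,

$$\langle e^{iyx}\rangle=D_y\,e^{-y^2\sigma^2/2}\,\det(1+\Delta Q)\big|_{\lambda=y}.\tag{14}$$

### B. A single conduction channel at zero temperature

Now take one channel in each of two leads $L$ and $R$, with $\mu_L=V>0$ and $\mu_R=0$, and let all temperatures vanish. Denote the eigenvectors of $M$ by $|\pm\rangle$ and put

$$\lambda=M_+-M_-,\qquad p=|\langle+|L\rangle|^2,\qquad A_\pm=\langle R|S_0|\pm\rangle\langle\pm|L\rangle .$$

The transmission at frozen displacement is

$$\mathcal T(x)=\mathcal T_\infty+2\,\mathrm{Re}\left[A_+^*A_-e^{i\lambda x}\right],\qquad\mathcal T_\infty=|A_+|^2+|A_-|^2 .$$

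Here $\Delta$ projects onto lead $L$ and the window $0<\epsilon<V$, so all operators act on scalar functions in this window. In particular,

$$(vf)(\epsilon)=\int_\epsilon^V\frac{d\epsilon'}{2\pi}\,\chi(\epsilon'-\epsilon)f(\epsilon').$$

By (8) and (10), $1+\Delta Q$ reduces to

$$p\,e^{-i\lambda M_+v^\dagger}e^{-i\lambda M_+v}+(1-p)\,e^{-i\lambda M_-v^\dagger}e^{-i\lambda M_-v}.$$

We factor out $e^{-i\lambda M_-v^\dagger}$ on the left and $e^{-i\lambda M_-v}$ on the right, both here and in the rank-one term. These factors are triangular. Together they contribute $\exp[-i\lambda M_-\mathrm{Tr}(v+v^\dagger)]$, where $\mathrm{Tr}(v+v^\dagger)=V/2\pi k_c$.

Writing $|1\rangle$ for the constant function 1, we arrive at

$$\boxed{\;I(V)=\frac1{2\pi}\Big\{\mathcal T_\infty V+2\,\mathrm{Re}\big[A_+^*A_-\,\mathcal J(V)\big]\Big\},\qquad\mathcal J=e^{-i\lambda M_-V/2\pi k_c}\,\det O\;\langle1|O^{-1}|\ell\rangle\;}\tag{15}$$

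with

$$O=1-p+p\,e^{-i\lambda^2v^\dagger}e^{-i\lambda^2v},\qquad|\ell\rangle=e^{-i\lambda^2v^\dagger}|1\rangle.\tag{16}$$

The product $\det O\,\langle1|O^{-1}|\ell\rangle$ stands for $\det(O+|\ell\rangle\langle1|)-\det O$, and is defined even if $O$ is singular.

For negative bias the negative energy block of (10) enters. The reflection $\epsilon\to-\epsilon$ turns it into the complex conjugate problem, so that $\mathcal J(-V)=-\mathcal J(V)^*$.

### C. Discussion of $I(V)$, $dI/dV$ and $d^2I/dV^2$

As $V\to0$ we have $\mathcal J=V+O(V^2)$. The linear conductance is thus $\mathcal T(0)/2\pi$ at any coupling, in agreement with Ref. [13]. We next consider three regimes of finite bias.

**Small transparency.** For the barrier of Ref. [1], let $K$ and $q$ be the wave numbers inside and outside the barrier, and let $\mathcal T_0=|t_0|^2\ll1$ be its transmission. With $v_F$ the Fermi velocity,

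$$|\phi_R|^2=\frac{4q^2}{v_F(K^2+q^2)},\qquad|\phi_L|^2=\frac{\mathcal T_0}{v_F}.$$

This gives $M_-=0$, $\lambda=-2q$ and $p=O(\mathcal T_0)$. Matching $A_+e^{-i\lambda x}+A_-$ to the transmission amplitude $t_0[1+(K+iq)x]$ gives $A_\pm=t_0(q\mp iK)/2q$.

To leading order in $\mathcal T_0$ we may set $O=1$. Then $\mathcal J''(V)=f_{-\lambda^2}(V)^*$, and the first term of (12) yields

$$\frac{d^2I}{dV^2}=\frac{\mathcal T_0}{2\pi^2}\left[2qK\,\mathrm{Re}\chi(V)+(K^2-q^2)\,\mathrm{Im}\chi(V)\right]+\dots\tag{17}$$

The two terms have the relative weight $(K^2-q^2)/2qK$ found in Ref. [1]. The omitted terms contain overtones at multiples of $\omega_c$.

The line width in (17) now follows from the model. A single spinless channel limits the quality factor to $m_c\omega_c/\eta_e=\pi/2q^2x_0^2$. For the parameters of Ref. [1] and normal incidence this is about $1.3\times10^6$, and every further channel adds to the friction.

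**Weak coupling at any transparency.** Let $\alpha=\lambda^2x_0^2\ll1$. Write $\mathcal J=e^YG$ with $G=\langle1|O^{-1}|\ell\rangle$, so that $Y=G=0$ at $V=0$. Appendix A shows that

$$\frac{dY}{dV}=-\frac{i\lambda\langle L|M|L\rangle}{2\pi k_c}-\frac{p(1-p)\lambda^4}{4\pi^2}\int_0^Vd\omega\,|\chi|^2+O(\alpha^2/\omega_c),\tag{18}$$

$$\frac{dG}{dV}=1+\frac{i\lambda^2}{2\pi}\int_0^Vd\omega\,\big[p\chi-(1-p)\chi^*\big]+O(\alpha^2\ln^2\alpha).\tag{19}$$

The error bounds are uniform in $V$, $p$ and $\eta_m$. They therefore hold at the threshold itself, even when all the damping is electronic.

The first term of (18) comes from the static displacement caused by the current. The second is the Debye-Waller exponent of the heated cantilever. Indeed, expanding (14) to order $y^2$ gives, at any coupling,

$$\langle x^2\rangle-\langle x\rangle^2=\sigma^2+\frac{p(1-p)\lambda^2}{2\pi^2}\int_0^Vd\omega\,(V-\omega)|\chi|^2 .\tag{20}$$

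Since the heating stays in the exponent, (18) and (19) remain accurate for $V\ll\omega_c/\alpha^2$. When $\eta\sim\eta_e$ and $p(1-p)$ is not small, a plain expansion in the coupling fails already at $V\sim\omega_c/\alpha$.

Two known limits serve as checks:

* For $M=t_1\tau_x$, $\eta_m=0$ and a narrow resonance, (20) gives the occupation $(V-\omega_c)/2\omega_c$ above threshold [2–4].
* For a symmetric level, $p=\mathcal T_\infty=1/2$. Equation (19) then gives a step $\alpha[1-2\mathcal T(0)]/8\pi$ in $dI/dV$, which changes sign at transmission $1/2$ [5].

For $p\neq1/2$, (19) contains a threshold logarithm of the kind found in Refs. [6,7]. Because $\eta\geq\eta_e\ge\lambda^2/8\pi$, the quality factor cannot exceed $4\pi/\alpha$. The logarithmic term is therefore at most of order $\alpha\ln(1/\alpha)$, and its higher powers never become important.

**Large bias at any coupling.** Appendix A establishes the bound

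$$|\mathcal J(V)|\le c(\alpha)\,V\exp\left[-\frac{p(1-p)V}{\pi}\int_0^\infty dt\,\sin^2\frac{\lambda^2\chi(t)}2\right]\tag{21}$$

for all $V>0$ and all $\alpha$, where $c$ depends only on $\alpha$. For $0<p<1$ and $\lambda\ne0$ the current thus approaches $\mathcal T_\infty V/2\pi$ exponentially, with no offset. Equivalently, the spectrum obeys the sum rule

$$\int_0^\infty dV\left(\frac{dI}{dV}-\frac{\mathcal T_\infty}{2\pi}\right)=0 .$$

If $p\neq1/2$, or if $\lambda^2\max_t|\chi(t)|<\pi$, the appendix also gives the asymptotic form

$$\mathcal J(V)=V e^{wV}\,[E+o(1)],\qquad w=\int_0^\infty\frac{dt}{2\pi}\,\ln\left[p\,e^{-i\lambda M_+\chi(t)}+(1-p)\,e^{-i\lambda M_-\chi(t)}\right].\tag{22}$$

The constant $E$ is nonzero at least for small $\alpha$.

The exponent is a counting statistics generating function [20], with the ring-down of the cantilever as the counting field. Each incoming electron delivers an impulse $-M_+$ or $-M_-$, and the resulting motion destroys the interference of $A_+$ and $A_-$. The real part of $w$ is the analogue of the dephasing rate of Ref. [17]. In this regime $\lambda x$ is not small, so the linearity assumed in (2) is essential.

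## V. Conclusion

We have solved the model (1) in its stationary state at arbitrary coupling, transparency, bias and temperature. The current is given by (6) and (13), and the distribution of the cantilever position by (14). The second order signatures, the heating of the oscillator and the exact zero-bias conductance at zero temperature appear as limits of this one solution.

The solution requires energy-independent scattering and phases linear in the displacement. Appendix B removes the second requirement for the square barrier, but only at small transparency. General nonlinear coupling at finite transparency remains unsolved, as do several modes with non-commuting coupling matrices.

## Appendix A: Estimates for weak coupling and large bias

**Bounds on $v$.** In the time domain $v$ is multiplication by $h(t)$. For $t\ge0$, rotating the contour gives

$$h(t)=\frac i{2\pi}\int_0^\infty dy\,\chi(iy)e^{-yt},\qquad0<\chi(iy)\le\frac1{m_c(\omega_c^2+y^2)} .$$

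Hence $|h(t)|\le\sigma^2/2\le x_0^2/2$. The difference $h(-t)-h(t)^*$ is a Fourier transform of $\mathrm{Im}\chi/\pi$ and is bounded by $\sigma^2$. Using also $\int_0^\infty|\chi|^2d\omega=\pi/2\eta k_c$ and $\eta\ge\lambda^2/8\pi$, we obtain

$$\lambda^2\|v\|\le\frac{3\alpha}2,\qquad\frac{\lambda^4}{4\pi^2}\int_0^\infty|\chi|^2d\omega\le\frac{2\alpha}{\omega_c},\qquad\frac{\lambda^4}{4\pi^2}\int_0^\infty\omega|\chi|^2d\omega\le2\alpha.\tag{A1}$$

On bounded functions, $\lambda^2v$ and $\lambda^2v^\dagger$ have norm at most $\beta=(\lambda^2/2\pi)\int_0^\infty|\chi|\,d\omega$. Since the quality factor is at most $4\pi/\alpha$, we have $\beta=O(\alpha\ln(1/\alpha))$ for small $\alpha$.

**Weak coupling.** Neither the kernel of $O$ nor the function $\ell$ depends on $V$. Enlarging the window therefore adds a row and a column to $O$, and the Schur complement formula gives

$$\frac d{dV}\ln\det O=(1-O^{-1})(V,V),\qquad\frac{dG}{dV}=(O^{-1}\ell)(V)\;\big(\langle1|O^{-1}\big)(V).\tag{A2}$$

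We expand both expressions in products of $\lambda^2v$ and $\lambda^2v^\dagger$. The absolute values of the coefficients of the products with $n$ factors sum to at most $C^n$, with $C$ independent of $p$. A product vanishes in row $V$ if it starts with $v$, and in column $V$ if it ends with $v^\dagger$.

In the first expression the linear term is $-ip\lambda^2/2\pi k_c$. The quadratic term is

$$(-p+p^2)\lambda^4\,(v^\dagger v)(V,V),\qquad(v^\dagger v)(V,V)=\frac1{4\pi^2}\int_0^V|\chi|^2d\omega .$$

For a product with $n\ge3$ factors we apply the Cauchy-Schwarz inequality to the first row and the last column. By (A1) the product is at most $(2\alpha/\omega_c)(3\alpha/2)^{n-2}$. Summing over $n$ and adding the phase in (15) gives (18).

In the second expression put $\Phi=(\lambda^2/2\pi)\int_0^V\chi\,d\omega$. The two factors are $1-i(1-p)\Phi^*+O(\beta^2)$ and $1+ip\Phi+O(\beta^2)$. Their product gives (19).

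**The bound (21).** Let $Z(t)=1-p+p\,e^{-i\lambda^2\chi(t)}$, and let $W_V$ be multiplication by $Z(-t)$, restricted to the energy window. Inserting $\Pi_+=1-\Pi_-$ between the two exponentials in (16) gives

$$O=W_V-p\,\Xi_V,\qquad\Xi=\Pi_+e^{-i\lambda^2v^\dagger}\Pi_-e^{-i\lambda^2v}\Pi_+ .$$

Here $v$ acts on the whole energy axis, and $\Xi_V$ is the restriction of $\Xi$ to the window.

We have $\Pi_-e^{-i\lambda^2v}\Pi_+=[\Pi_-,e^{-i\lambda^2v}]$. The Hilbert-Schmidt norm of this commutator is at most $e^{\lambda^2\|v\|}\lambda^2\|[\Pi_-,v]\|_2$, which by (A1) is at most $e^{3\alpha/2}\sqrt{2\alpha}$. The other factor of $\Xi$ obeys the same bound, so the trace norm satisfies $\|\Xi\|_1\le2\alpha e^{3\alpha}$.

Since $|Z|\le1$, and $W_V^\dagger W_V$ is bounded above by the restriction of $|Z|^2$,

$$\mathrm{Tr}(O^\dagger O-1)\le\frac V{2\pi}\int dt\,(|Z|^2-1)+2\|\Xi\|_1+\|\Xi\|_1^2 .\tag{A3}$$

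The norm of $(\det O)\,O^{-1}$ is the product of the singular values of $O$ with the smallest omitted. Each singular value $\varsigma$ obeys $\varsigma\le e^{(\varsigma^2-1)/2}$. This norm is thus at most $\exp\{[1+\mathrm{Tr}(O^\dagger O-1)]/2\}$. Equation (21) now follows from

$$\|1\|\,\|\ell\|\le Ve^{3\alpha/2},\qquad|Z|^2=1-4p(1-p)\sin^2(\lambda^2\chi/2).$$

**The asymptotic form (22).** We use two standard results on truncated Wiener-Hopf operators [21]. Suppose that $Z-1$ and its Fourier transform $\hat Z$ are integrable and that $\int|\omega||\hat Z|^2d\omega<\infty$. Suppose also that $Z$ has no zeros and has winding number zero. Then the Kac-Akhiezer formula states that

$$\det W_V\sim E_0\exp\left[\frac V{2\pi}\int dt\,\ln Z\right],\qquad E_0\neq0 .$$

In addition, $W_V^{-1}$ exists for large $V$, and it and its adjoint converge strongly to their half-line counterparts.

The integrability conditions follow from the decay of $\chi(t)$, from (12) and from the commutator bound above. Under the conditions stated with (22), $Z$ has no zeros. It does not wind, because $\chi(t)$ is real and vanishes at both ends of its range.

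It follows that $R_V=pW_V^{-1}\Xi_V$ converges in trace norm to an operator $R$. Writing $\mathrm{adj}$ for the determinant times the inverse, we have

$$(\det O)\,O^{-1}=\det W_V\,\big[\det(1-R_V)+R_V\,\mathrm{adj}(1-R_V)\big]\,W_V^{-1}.$$

The second term in the bracket converges in norm to a compact operator. As $|1\rangle/\sqrt V$ tends weakly to zero, this term contributes $o(V)\det W_V$ to the matrix element between $\langle1|$ and $|\ell\rangle$.

For the first term, note that $\ell(\epsilon)\to e^{-i\lambda^2h(0)^*}=e^{-\lambda^2\sigma^2/2}$ at large $\epsilon$. Also $\|(W_V-1)|1\rangle\|=o(\sqrt V)$, because $Z(0)=1$. Hence $\langle1|W_V^{-1}|\ell\rangle=Ve^{-\lambda^2\sigma^2/2}+o(V)$.

Combining the phase in (15) with $\int\ln Z$, using $\int\chi(t)\,dt=1/k_c$, proves (22) with

$$E=E_0\,e^{-\lambda^2\sigma^2/2}\det(1-R).$$

For small $\alpha$ we have $\|R\|_1=O(\alpha)$, so $E\ne0$.

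## Appendix B: The square barrier without linearization

For an opaque barrier, moving the edge inward by $x$ multiplies the reflection amplitude on the right by $e^{2iqx}$ and the transmission amplitude by $e^{(K+iq)x}$. In the wide-band limit this is described by the right channel alone, with $M=-2q$, together with a tunneling term acting on the incoming fields:

$$t_0\,e^{\zeta x}\psi_R^\dagger\psi_L+\text{h.c.},\qquad\zeta=K-iq .$$

We treat this term by the golden rule at zero temperature, as in the theory of tunneling in a dissipative environment [22]. The difference is that here $x$ is correlated with the electron field itself.

Split $x(t)=X(t)+X^\dagger(t)$, where $X$ annihilates the ground state. From Sec. III,

$$[X(t),X^\dagger(0)]=\int_0^\infty\frac{d\omega}\pi\,\mathrm{Im}\chi\,e^{-i\omega t},\qquad[X(t),\psi_R^\dagger(t')]=2q\,h(t'-t)\,\psi_R^\dagger(t').$$

Therefore

$$e^{\zeta x}\psi_R^\dagger|0\rangle=e^{\sigma^2\zeta(\zeta+2iq)/2}\,e^{\zeta X^\dagger}\psi_R^\dagger|0\rangle,\qquad\zeta(\zeta+2iq)=K^2+q^2 .$$

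In the overlap of two such states we commute $e^{\zeta^*X(t)}$ to the right and $e^{\zeta X^\dagger(0)}$ to the left. This produces the exponent

$$|\zeta|^2[X(t),X^\dagger(0)]+2q\zeta^*h(-t)+2q\zeta\,h(t)^*=\int_0^\infty d\omega\,g(\omega)e^{-i\omega t},$$

where

$$g(\omega)=\frac1\pi\left[2qK\,\mathrm{Re}\chi+(K^2-q^2)\,\mathrm{Im}\chi\right].$$

Expanding the exponential and integrating over the free electron energies gives, for $V>0$,

$$I=\frac{\mathcal T_0}{2\pi}\,e^{(K^2+q^2)\sigma^2}\left[V+\int_0^Vd\omega\,(V-\omega)\sum_{n\ge1}\frac{g^{\star n}(\omega)}{n!}\right],$$

and hence

$$\frac{d^2I}{dV^2}=\frac{\mathcal T_0}{2\pi}\,e^{(K^2+q^2)\sigma^2}\sum_{n\ge1}\frac{g^{\star n}(V)}{n!}.\tag{B1}$$

This is of first order in $\mathcal T_0$ and exact in the displacement. Its lowest term reproduces (17) by a different route. As a further check, $\int_0^\infty g\,d\omega=(K^2-q^2)\sigma^2$. The conductance therefore tends at large bias to $\mathcal T_0e^{2K^2\sigma^2}/2\pi$, which is the ground state average of $\mathcal T_0e^{2Kx}/2\pi$.

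## References

1. N. F. Schwabe, A. N. Cleland, M. C. Cross and M. L. Roukes, Phys. Rev. B **52**, 12911 (1995); cond-mat/9505153.
2. D. Mozyrsky and I. Martin, Phys. Rev. Lett. **89**, 018301 (2002).
3. A. A. Clerk and S. M. Girvin, Phys. Rev. B **70**, 121303 (2004).
4. J. Wabnig, D. V. Khomitsky, J. Rammer and A. L. Shelankov, Phys. Rev. B **72**, 165347 (2005).
5. M. Paulsson, T. Frederiksen and M. Brandbyge, Phys. Rev. B **72**, 201101 (2005).
6. R. Egger and A. O. Gogolin, Phys. Rev. B **77**, 113405 (2008).
7. O. Entin-Wohlman, Y. Imry and A. Aharony, Phys. Rev. B **80**, 035417 (2009).
8. D. F. Urban, R. Avriller and A. Levy Yeyati, arXiv:1006.0426.
9. S. D. Bennett, J. Maassen and A. A. Clerk, Phys. Rev. Lett. **105**, 217206 (2010).
10. N. Bode, S. Viola Kusminskiy, R. Egger and F. von Oppen, Phys. Rev. Lett. **107**, 036804 (2011).
11. S. Braig and K. Flensberg, Phys. Rev. B **68**, 205324 (2003).
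12. R. Hützen, S. Weiss, M. Thorwart and R. Egger, arXiv:1201.6466.
13. B. Dóra and A. Halbritter, arXiv:0906.0935.
14. Y. Vinkler, A. Schiller and N. Andrei, arXiv:1109.5590.
15. E. Eidelstein, D. Goberman and A. Schiller, arXiv:1303.7161, Sec. V.
16. D. L. Kovrizhin and J. T. Chalker, arXiv:0903.3387 and arXiv:0912.4840.
17. S. Ngo Dinh, D. A. Bagrets and A. D. Mirlin, arXiv:1302.2866.
18. D. B. Gutman, Y. Gefen and A. D. Mirlin, Phys. Rev. B **81**, 085436 (2010).
19. I. Klich, in *Quantum Noise in Mesoscopic Physics*, edited by Yu. V. Nazarov (Kluwer, 2003).
20. L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996).
21. A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006).
22. G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, 1992).
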